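\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{coralpha}[teoalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\coniveau}{N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\def\cx{{\mathbb C}}
\def\rat{{\mathbb Q}}
\def\integ{{\mathbb Z}}
\def\qbar{\overline{\mathbb Q}}
\def\calx{{\mathcal X}}
\def\cala{{\mathcal A}}

\begin{document}

\title{On descending cohomology by deformation}
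\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur asked whether an odd cohomology group of Hodge level one is, as a Galois representation, the first cohomology group of an abelian variety over the ground field. Achter, Casalaina-Martin and Vial proved this when the group is accounted for by algebraic cycles. We prove it as soon as, in some complex deformation of the variety, the part of the intermediate Jacobian not accounted for by cycles is rigid. The method applies, for instance, whenever the intermediate Jacobian has endomorphism ring $\integ$ and moves under deformation, and to every threefold of geometric genus zero with a semistable degeneration to a union of uniruled threefolds.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over a field $K\subseteq\cx$. Suppose that $H^{2n+1}(X_\cx,\rat)$ has Hodge coniveau $n$, that is, its only Hodge types are $(n+1,n)$ and $(n,n+1)$. The intermediate Jacobian $J^{2n+1}(X_\cx)$ is then a complex abelian variety, but its construction is transcendental and says nothing about Galois actions. A \emph{phantom} for $X$ in degree $2n+1$ is an abelian variety $J/K$ admitting, for every prime $\ell$, an isomorphism of $\gal(K)$-representations
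\[
H^1(J_{\overline K},\rat_\ell)\cong H^{2n+1}(X_{\overline K},\rat_\ell(n)).
\]
Mazur \cite{Maz} asked whether a phantom always exists.

Two kinds of answer are known. Deligne \cite{Dniv} treated complete intersections, using the large monodromy of the universal family. Achter, Casalaina-Martin and Vial \cite[Thm.~A]{ACV1} treated all $X$ for which $H^{2n+1}$ has \emph{geometric} coniveau $n$ and $2n+1\le\dim X$. They later removed the restriction on $n$ and modeled the geometric coniveau piece $\coniveau^nH^{2n+1}$ of any $X$ \cite[Thm.~A]{ACV2}. To answer Mazur's question for a given $X$ by these last two theorems, one must first prove the generalized Hodge conjecture for $H^{2n+1}(X_\cx,\rat)$.

In this paper we replace that requirement by a weaker one, which can often be checked without producing any cycle. A \emph{deformation} of $X$ is a smooth projective morphism $f:\calx\to S$ having $X_\cx$ as a fiber, where $S$ is a smooth connected quasi-projective complex variety. The base may be a point, and $f$ need not be defined over $K$. Polarize $V=R^{2n+1}f_*\rat(n)$ by means of a relatively ample class. Let $\Gamma_f$ be the algebraic group of those automorphisms of the polarized local system $V$ which, for every $s\in S(\cx)$, are the identity on $\coniveau^nH^{2n+1}(\calx_s,\rat(n))$ and commute with the algebraic self-correspondences of $\calx_s$. An element of $\Gamma_f$ need not respect Hodge types.

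\begin{teoalpha}\label{T:A}
Let $X$ be a smooth projective variety over a field $K\subseteq\cx$ such that $H^{2n+1}(X_\cx,\rat)$ has Hodge coniveau $n$. Suppose that, for some deformation $f$ of $X$, the identity component $\Gamma_f^\circ$ preserves the Hodge decomposition of $H^{2n+1}(X_\cx,\cx)$. Then $X$ has a phantom $J$ over $K$. If all of $\Gamma_f$ preserves the Hodge decomposition, then $J_\cx$ is isogenous to $J^{2n+1}(X_\cx)$.
\end{teoalpha}

Under the hypothesis of \cite[Thm.~A]{ACV1}, the group $\Gamma_f$ is trivial already when $S$ is a point. In Deligne's situation it lies in $\{\pm1\}$. More generally, the hypothesis of Theorem \ref{T:A} holds whenever the intermediate Jacobians form a rigid polarized abelian scheme over $S$, since rigidity means that the skew endomorphisms of the local system have type $(0,0)$ \cite{FalAr,Sai}. Here are some concrete criteria.

\begin{teoalpha}\label{T:B}
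Let $X$ be a smooth projective variety over a field $K\subseteq\cx$ such that $H^{2n+1}(X_\cx,\rat)$ has Hodge coniveau $n$. Then $X$ has a phantom $J$ over $K$ if it has a deformation with any one of the following properties.
\begin{enumerate}
\item The period map of $V$ is not constant, and $\End(J^{2n+1}(X_\cx))\otimes\rat$ is $\rat$ or an imaginary quadratic field.
\item The family of intermediate Jacobians has relative dimension at most $7$ and has no isotrivial factor.
\item No non-zero class in $H^{n+1,n}(X_\cx)$ is killed by all the Kodaira--Spencer classes of the deformation.
\item The very general intermediate Jacobian is simple, and $\coniveau^nH^{2n+1}(\calx_s,\rat)\ne0$ for one fiber $\calx_s$.
\item The base is a curve, and the family has a semistable degeneration in which every component of the special fiber has $H^{2n+1}$ of geometric coniveau $n$.
\end{enumerate}
Except possibly in case \textup{(b)}, $J_\cx$ is isogenous to $J^{2n+1}(X_\cx)$.
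\end{teoalpha}

The main application in \cite{ACV1} is to uniruled threefolds. The following statement also reaches threefolds of general type (Example \ref{E:46}).

\begin{coralpha}\label{C:C}
Let $X$ be a smooth projective threefold over $K\subseteq\cx$ with $h^{3,0}=0$. Suppose that $X_\cx$ either has a semistable degeneration to a union of uniruled threefolds, or belongs to a base point free linear system that maps a smooth projective rationally connected fourfold birationally onto its image. Then $X$ has a phantom $J$ over $K$ in degree $3$, with $J_\cx$ isogenous to $J^3(X_\cx)$.
\end{coralpha}

We do not settle Mazur's question in full; the remaining cases are described in \S\ref{S:open}. Also, in contrast with \cite{ACV1}, we do not show that the isomorphisms come from an algebraic correspondence, which would force geometric coniveau $n$.

The proofs use a group that measures the difference between the motive of $X$ in degree $2n+1$ and the motive of its intermediate Jacobian. It is modeled on the defect group of a hyper-K\"ahler variety, due to Floccari, Fu and Zhang \cite{FFZ}. We do not show that this group is trivial, but we control the image of Galois in it. For a motive of type $(0,0)$ cut out by algebraic correspondences, finiteness of the Galois image follows by comparing $\ell$-adic and crystalline Frobenius eigenvalues, as in the work of Kisin and Wortmann \cite{KW}. That comparison is not available for the motives arising here. We replace it by an inequality between sums of squares of Newton slopes, which uses only the full cohomology groups.

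Rigidity hypotheses were used by Voisin \cite{Voi} and by Klingler, Otwinowska and Urbanik \cite{KOU} to show that Hodge loci are defined over $\qbar$, and monodromy was used by Urbanik \cite{Urb} to produce absolute Hodge classes. Our descent to $K$ uses Weil restriction and the Hasse principle for Brauer groups. These appear in the same role in the work of Patrikis, Voloch and Zarhin \cite[\S3]{PVZ}, which treats absolutely irreducible systems under the Hodge, Tate, Fontaine--Mazur and semisimplicity conjectures.

\medskip
\noindent\textbf{Outline.}
Section \ref{S:desc} shows that it is enough to construct phantoms over a larger field. Section \ref{S:defect} introduces the defect group and proves its deformation invariance. Section \ref{S:newton} contains the main result, Theorem \ref{T:main}, and deduces Theorem \ref{T:A}. Theorem \ref{T:B} and Corollary \ref{C:C} are proved in Section \ref{S:mon}. Section \ref{S:comp} discusses distinguished models and the open cases.

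\medskip
\noindent\textbf{Conventions.}
Smooth projective varieties have pure dimension. We write $H=H^{2n+1}(X_\cx,\rat(n))$, and $H_\ell=H\otimes\rat_\ell$ for the corresponding Galois representation. For a finitely generated field, a Frobenius element is a geometric Frobenius at a closed point of a sufficiently small normal model over $\integ$. These elements are dense by Chebotarev's theorem, and their traces on $H_\ell$ are rational and independent of $\ell$ \cite{DWeil}. By \emph{Faltings' theorem} we mean semisimplicity and the Tate conjecture for homomorphisms of abelian varieties over finitely generated fields of characteristic zero \cite[Ch.~VI]{FW}. A \emph{semistable degeneration} is a projective morphism from a smooth variety to a smooth connected curve, smooth away from one fiber, that fiber being a reduced divisor with simple normal crossings.

\section{Phantoms and field extensions}\label{S:desc}

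In this section we show that, granted semisimplicity, a phantom exists once the cohomology embeds in that of some abelian variety, for one prime and over some larger field.

\begin{teo}\label{T:desc}
Let $X$ be a smooth projective variety over a finitely generated field $K\subseteq\cx$, and suppose that $H_\ell$ is semisimple for all $\ell$. Suppose that there are a finitely generated extension $L/K$, an abelian variety $B/L$, a prime $\ell_0$, and a $\gal(L)$-equivariant injection
\[
H_{\ell_0}\otimes\qbar_{\ell_0}\hookrightarrow H^1(B_{\overline L},\qbar_{\ell_0}).
\]
Then $X$ has a phantom over $K$.
\end{teo}

\begin{proof}
\textbf{Step 1.} \emph{We may take $L=K$.}
Extend $B$ to an abelian scheme over a smooth integral $K$-variety $T$ with function field $L$. The injection is $\pi_1(T)$-equivariant, so by restricting to a closed point we may assume that $L/K$ is finite. A representation of $\gal(K)$ embeds in the representation induced from its restriction to $\gal(L)$. We may therefore replace $B$ by its Weil restriction to $K$.

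\smallskip\noindent
\textbf{Step 2.} \emph{The multiplicities.}
Let $B_i$ be the pairwise non-isogenous $K$-simple factors of $B$. Let $D_i=\End_K(B_i)\otimes\rat$, a division algebra with center $Z_i$ and index $d_i$. By Faltings' theorem, for every $\ell$,
\[
H^1(B_{i,\overline K},\qbar_\ell)=\bigoplus_{\tau:Z_i\to\qbar_\ell}U_{i,\tau}^{\oplus d_i},
\]
where the $U_{i,\tau}$ are irreducible and pairwise non-isomorphic. If $\phi$ is a Frobenius element and $z\in Z_i$, then $z\phi$ has rational trace on $H^1(B_i)$. Hence $\operatorname{tr}(\phi\,|\,U_{i,\tau})=\tau(t_i(\phi))$ for some $t_i(\phi)\in Z_i$.

For $\ell=\ell_0$, write $H_\ell\otimes\qbar_\ell=\bigoplus U_{i,\tau}^{\oplus m_{i,\tau}}$. The numbers $\sum m_{i,\tau}\tau(t_i(\phi))$ are rational, and so are unchanged when each $\tau$ is composed with a given automorphism of $\qbar$. By linear independence of characters, $m_{i,\tau}=m_i$ does not depend on $\tau$. Thus
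\[
\operatorname{tr}(\phi\,|\,H_\ell)=\sum_i\frac{m_i}{d_i}\operatorname{tr}\bigl(\phi\,|\,H^1(B_{i,\overline K},\rat_\ell)\bigr).
\]
Neither side depends on $\ell$. By semisimplicity, $H_\ell\otimes\qbar_\ell\cong\bigoplus U_{i,\tau}^{\oplus m_i}$ for every $\ell$. If $d_i$ divides $m_i$ for all $i$, then $\prod B_i^{m_i/d_i}$ is a phantom.

\smallskip\noindent
\textbf{Step 3.} \emph{The integer $d_i$ divides $m_i$.}
By the Albert--Brauer--Hasse--Noether theorem, $d_i$ is the least common multiple of the local indices of $D_i$. Let $\delta$ be the local index at a place $\lambda\mid\ell$ of $Z_i$. By Faltings' theorem, the $\lambda$-part of $H^1(B_{i,\overline K},\rat_\ell)$ is a power of an irreducible $\rat_\ell$-representation $Y$ whose endomorphism algebra has center $Z_{i,\lambda}$ and index $\delta$. So $Y\otimes\qbar_\ell=\bigoplus_{\tau\mid\lambda}U_{i,\tau}^{\oplus\delta}$, and $m_i$ is $\delta$ times the multiplicity of $Y$ in $H_\ell$.

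If $D_i$ ramifies at a real place, then by Albert's classification it is a definite quaternion algebra over a totally real field, and the Rosati involution is the standard one. On $U_{i,\tau}\otimes\qbar_\ell^2$ the Weil pairing is then $\beta\otimes\det$, with $\beta$ a non-degenerate \emph{symmetric} equivariant form with values in $\qbar_\ell(-1)$. On the other hand, hard Lefschetz and cup product give a non-degenerate \emph{alternating} equivariant form on $H_\ell$ with values in $\rat_\ell(-1)$. By Schur's lemma, the multiplicity space of $U_{i,\tau}$ carries a non-degenerate alternating form. Hence $m_i$ is even.
\end{proof}

\section{Intermediate Jacobians and the defect group}\label{S:defect}

From now on $H^{2n+1}(X_\cx,\rat)$ has Hodge coniveau $n$. We attach to $X_\cx$ a reductive group, and show that it lies in $\Gamma_f$ for every deformation $f$.

\subsection{Preliminaries on motives}
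A \emph{motive} is a motive for motivated cycles in the sense of Andr\'e \cite{And}, over $\cx$ unless stated otherwise. We use the same symbol for a motive and its Betti realization. A motive is \emph{abelian} if it lies in the Tannakian subcategory generated by abelian varieties. We use the following facts.

\begin{itemize}
\item[(M1)] Motives form a semisimple Tannakian category. The K\"unneth projectors and the polarizations defined by an ample class are motivated. The motivic Galois group $G(P)\subseteq\GL(P)$ of a motive $P$ is reductive and contains the Mumford--Tate group \cite[\S\S2, 4]{And}. It is not known to be connected.
\item[(M2)] Hodge classes in abelian motives are motivated \cite[Thm.~0.6.2]{And}. Thus the motivic Galois group of an abelian motive is its Mumford--Tate group.
\item[(M3)] A motive $P$ has a model over a finitely generated field $k\subseteq\cx$ such that $\gal(k)$ acts on $P\otimes\rat_\ell$ through $G(P)(\rat_\ell)$ for all $\ell$. If $P$ is defined over $\qbar$, then $k$ can be taken to be a number field, and every motive in the category generated by $P$ is defined over $\qbar$ \cite[\S\S2.5, 4.6]{And}.
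\item[(M4)] The $p$-adic realization of a motive $P$ over a number field is de Rham at all places above $p$. At each embedding its Hodge--Tate weights are the jumps of the Hodge filtration of $P$, with multiplicities. Here $\rat_p(-1)$ has weight $1$.
\end{itemize}
The last fact holds because the $p$-adic comparison isomorphism \cite{FalCr} respects cup products, duality and cycle classes, and hence motivated correspondences; see \cite[\S4.1]{Pat}.

\subsection{The defect group}
Let $A$ be the dual of $J^{2n+1}(X_\cx)$, and let $\iota:H^1(A,\rat)\to H$ be the tautological isomorphism of Hodge structures. It matches the integral lattices. We use $\iota$ to identify the two vector spaces, although it is not known to be motivated.

Let $M\subseteq\GL(H)$ be the Mumford--Tate group, and let $G\subseteq\GL(H)\times\GL(H)$ be the motivic Galois group of $H\oplus H^1(A)$. By (M2) the second projection maps $G$ onto $M$, and by (M1) $G$ contains the diagonal copy of $M$.

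\begin{dfn}
The \emph{defect group} of $X$ in degree $2n+1$ is $C=\{c\in\GL(H):(c,1)\in G\}$.
\end{dfn}

Thus $C$ is reductive, it is normalized by $M$, and $G=\{(cm,m):c\in C,\ m\in M\}$.

\begin{lem}\label{L:C}
\begin{enumerate}
\item The group $C$ preserves the polarizations of $H$ defined by ample classes, and commutes with algebraic self-correspondences.
\item It acts trivially on every abelian submotive of $H$, and in particular on $\coniveau^nH^{2n+1}(X_\cx,\rat(n))$.
\item If $C^\circ$ preserves the Hodge decomposition, then it commutes with $M$, the map $(cm,m)\mapsto(c,m)$ is an isomorphism $G^\circ\cong C^\circ\times M$, and $C^\circ(\mathbb R)$ is compact. If $C$ preserves the Hodge decomposition, then likewise $G\cong C\times M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Self-correspondences are fixed by $G$. A polarization $\psi$ as in the statement is motivated on $H$, and also on $H^1(A)$ by (M2). So the two components of an element of $G$ multiply $\psi$ by the same scalar.

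(b) If $P\subseteq H$ is abelian, then $\iota^{-1}|_P$ is motivated by (M2), and hence $G$-equivariant. The coniveau piece is abelian, being a sum of images of Gysin maps $H^1(Y)\to H$ with $Y$ smooth and projective \cite[Cor.~8.2.8]{DH3}.

(c) The centralizer of $C^\circ$ (or of $C$) is a $\rat$-group through which the Hodge structure $h$ factors, so it contains $M$. Finally, $C^\circ(\mathbb R)$ preserves the definite form $\psi(x,h(i)y)$.
\end{proof}

\subsection{Deformation invariance}
The next statement is the analogue of the deformation invariance proved in \cite{FFZ}. Its proof is that of Andr\'e's deformation principle \cite[\S5]{And}.

\begin{pro}\label{P:def}
Let $f:\calx\to S$ be a deformation of $X$. There is an algebraic group of automorphisms of the local system $V$ whose action on each stalk $V_s$ identifies it with the defect group of $\calx_s$. Consequently $C\subseteq\Gamma_f$. Moreover, if the defect group (resp.\ its identity component) preserves the Hodge decomposition for one fiber, then it does so for every fiber.
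\end{pro}

\begin{proof}
By \cite[4.4.3]{DH2} there is an abelian scheme $a:\cala\to S$, of relative dimension $g$ say, with an isomorphism of variations $\iota:R^1a_*\rat\to V$ that is the tautological one on each fiber. Let $Y$ be a smooth projective compactification of $\calx\times_S\cala$. Restriction followed by a K\"unneth projector gives morphisms of motives
\begin{equation}\label{E:res}
r_s:H^{2n+2g}(Y)(n+g)\longrightarrow V_s\otimes H^{2g-1}(\cala_s)(g)=\Hom(H^1(\cala_s),V_s).
\end{equation}
The kernel of $r_s$ does not depend on $s$, and its image is the space of monodromy invariants \cite[Thm.~4.1.1]{DH2}. Therefore the space $I$ of morphisms of local systems $R^1a_*\rat\to V$ is a motive, in such a way that evaluation at every $s$ is an injective morphism of motives.

Let $G_s$ and $C_s$ be the groups attached to $\calx_s$. The group $G_s$ acts on $I$ and surjects onto $G(I)$, and $(cm,m)$ sends $\iota_s$ to $c\circ\iota_s$. Thus, on complex points, $C_s$ consists of the values at $s$ of the automorphisms $\iota'\circ\iota^{-1}$ of $V_\cx$, with $\iota'$ in the $G(I)$-orbit of $\iota$. This description does not involve $s$, which proves the first claim. Lemma \ref{L:C}, applied to every fiber, gives $C\subseteq\Gamma_f$. The last claim holds because a flat endomorphism that has type $(0,0)$ at one point has type $(0,0)$ everywhere \cite[Cor.~4.1.2]{DH2}.
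\end{proof}

\section{Phantoms via Newton polygons}\label{S:newton}

The goal of this section is the following theorem. Since $C\subseteq\Gamma_f$, it implies Theorem \ref{T:A}.

\begin{teo}\label{T:main}
Let $X$ be a smooth projective variety over $K\subseteq\cx$ such that $H^{2n+1}(X_\cx,\rat)$ has Hodge coniveau $n$, and let $C$ be its defect group.
\begin{enumerate}
\item If $C^\circ$ preserves the Hodge decomposition, then $X$ has a phantom $J$ over $K$.
\item If $C$ preserves the Hodge decomposition, then one can take $J_\cx$ isogenous to $J^{2n+1}(X_\cx)$. Moreover, for each $\ell$, the map $\iota\otimes\rat_\ell$ is Galois equivariant over some finitely generated field of definition of $X_\cx$ and $A$.
\end{enumerate}
\end{teo}

If $X$ and $A$ have models over $k\subseteq\cx$, then $\gal(k)$ has two actions $\rho_X$ and $\rho_A$ on $H\otimes\rat_\ell$. We compare them by setting
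\[
c_\ell(\sigma)=\rho_X(\sigma)\rho_A(\sigma)^{-1}.
\]
Suppose that $C^\circ$ preserves the Hodge decomposition and that $k$ is as in (M3). By Lemma \ref{L:C}(c), on an open subgroup $c_\ell$ is a homomorphism to $C^\circ(\rat_\ell)$ that commutes with $\rho_A$. Let $Z$ be the connected center of $C^\circ$, and let $C'$ be its derived group.

\subsection{Preliminaries on weights and slopes}
Let $F/\rat_p$ be finite. A de Rham $\qbar_p$-representation of $\gal(F)$ has a multiset of Hodge--Tate weights for each embedding $\tau:F\to\qbar_p$; we call these its $\tau$-weights. A crystalline representation also has slopes, normalized so that $\rat_p(-1)$ has slope $1$. Slopes do not change when $F$ is enlarged, and weights and slopes add under tensor product. We recall three standard facts.

\begin{itemize}
\item[(P1)] If all weights of a de Rham representation vanish, then inertia has finite image \cite{Sen}. An unramified representation is crystalline, with weights and slopes zero.
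\item[(P2)] A de Rham character is potentially crystalline, and its slope is the average over $\tau$ of its $\tau$-weights. This is weak admissibility in rank one.
\item[(P3)] Let $k$ be a number field and $\theta:\gal(k)\to\qbar_\ell^\times$ a de Rham character. Then $\theta$ comes from an algebraic Hecke character \cite[Ch.~III]{Ser}. Let $v\nmid\ell$ be a prime at which $\theta$ is unramified and $k_v=\rat_p$, and let $\ord$ be a valuation on $\qbar\subseteq\qbar_\ell$ with $\ord(p)=1$. Then $\ord\theta(\phi_v)$ is the $\tau$-weight of $\theta$, for the unique $\tau:k\to\qbar$ such that $\ord\circ\tau$ induces $v$.
\end{itemize}
For the last assertion, write $v^e=(x)$ with $x$ totally positive and congruent to $1$ modulo the conductor. Then $\theta(\phi_v)^e=\prod_\tau\tau(x)^{w_\tau}$, where $w_\tau$ is the $\tau$-weight.

\subsection{The case of number fields}

\begin{pro}\label{P:nf}
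Suppose that $X$ and $A$ are defined over a number field $k$, and that $C^\circ$ preserves the Hodge decomposition. Then, for every $\ell$, the map $c_\ell$ sends an open subgroup of $\gal(k)$ into $Z(\rat_\ell)$, and $\chi\circ c_\ell$ is de Rham for every character $\chi$ of $Z$ occurring in $H\otimes\qbar_\ell$. If $C$ preserves the Hodge decomposition, then $c_\ell$ is trivial on an open subgroup.
\end{pro}

\begin{proof}
Enlarge $k$ as in (M3). Decompose
\[
H\otimes\qbar=\bigoplus_iN_i\otimes U_i,
\]
where the $N_i$ are irreducible representations of $C^\circ$ and the $U_i$ are representations of $M$. Let $n_i=\dim N_i$ and $u_i=\dim U_i$, and let $\chi_i$ be the character by which $Z$ acts on $N_i$. For every prime $p$, fix an embedding $\qbar\subseteq\qbar_p$ and regard $U_i$ as a representation of $\gal(k)$ through $\rho_A$.

\smallskip\noindent
\textbf{Step 1.} \emph{Hodge--Tate weights.}
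Let $p$ be any prime. The isogeny $Z\times C'\to C^\circ$ is a local isomorphism on $\rat_p$-points. On an open subgroup of $\gal(k)$ we may therefore write $c_p=z_pd_p$, where $z_p$ and $d_p$ are continuous homomorphisms to $Z(\rat_p)$ and $C'(\rat_p)$ that are unramified wherever $c_p$ is. On that subgroup,
\begin{equation}\label{E:dec}
H_p\otimes\qbar_p=\bigoplus_i\chi_i(z_p)\otimes N_i(d_p)\otimes U_i.
\end{equation}

The Lie algebra of $C$ is a representation of $G$ on which the diagonal $M$ acts trivially, so it is a motive of type $(0,0)$. An open subgroup of $\gal(k)$ acts on it through $\operatorname{Ad}(d_p)$, and $\operatorname{Ad}$ has finite kernel on $C'$. By (M4) and (P1), $d_p$ has finite image on the inertia groups above $p$. Next, $N_i(c_p)=\chi_i(z_p)\otimes N_i(d_p)$ is de Rham, because it comes from an algebraic representation of $G^\circ$, which is a subquotient of a tensor construction on $H\oplus H^1(A)$. Hence $\chi_i(z_p)$ is de Rham.

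For vectors of real numbers $a=(a_i)$ and $b=(b_i)$, put
\[
q(a,b)=\sum_in_iu_i(a_i^2+2a_ib_i).
\]
This function is convex in $a$. If $b_i$ is the average of $w_{i1},\dots,w_{iu_i}$, then
\begin{equation}\label{E:sq}
\sum_in_i\sum_r(a_i+w_{ir})^2=\sum_in_i\sum_rw_{ir}^2+q(a,b).
\end{equation}
Fix an embedding $\tau$ into $\qbar_p$ of a number field over which \eqref{E:dec} holds. Let $a_i^\tau$ be the $\tau$-weight of $\chi_i(z_p)$, and let $b_i^\tau$ be the average of the $\tau$-weights of $U_i$. The representations $H_p$ and $H^1(A,\rat_p)$ have the same $\tau$-weights, namely $0$ and $1$, each with multiplicity $\dim A$. Comparing sums of squares, we get
\begin{equation}\label{E:q0}
q(a^\tau,b^\tau)=0\qquad\text{for all $p$ and all $\tau$.}
\end{equation}

\smallskip\noindent
\textbf{Step 2.} \emph{Newton slopes, computed $\ell$-adically.}
Fix $\ell$, and enlarge $k$ so that $z_\ell$ and $d_\ell$ are defined on $\gal(k)$. Let $v\nmid\ell$ be a prime of good reduction for $X$ and $A$ such that $k_v=\rat_p$. Let $\ord$ be any valuation on $\qbar$ with $\ord(p)=1$. Denote by $s_X$ (resp.\ $s_A$) the sum of the squares of the valuations of the eigenvalues of $\phi_v$ on $H_\ell$ (resp.\ on $H^1(A,\rat_\ell)$).

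Let $\zeta_i=\chi_i(z_\ell(\phi_v))$. Let $\alpha_{ij}$ be the eigenvalues of $d_\ell(\phi_v)$ on $N_i$, and $\gamma_{ir}$ those of $\phi_v$ on $U_i$. The eigenvalues on $H_\ell$ are the $\zeta_i\alpha_{ij}\gamma_{ir}$. Since $C'$ has no characters, $\prod_j\alpha_{ij}=1$.

Each $\zeta_i\alpha_{ij}$ is a ratio of two Weil numbers of weight one. It is therefore algebraic, of absolute value $1$ at every place not above $p$, finite or infinite. The same follows for $\zeta_i$, because $\zeta_i^{n_i}=\prod_j\zeta_i\alpha_{ij}$, and then for $\alpha_{ij}$.

As $\sum_j\ord\alpha_{ij}=0$, the cross terms cancel and
\[
s_X=\sum_iu_i\sum_j(\ord\alpha_{ij})^2+\sum_in_i\sum_r(\ord\zeta_i+\ord\gamma_{ir})^2 .
\]
Apply (P3) to the characters $\chi_i(z_\ell)$ and $\det U_i$. For one and the same $\tau$, we find that $\ord\zeta_i=a_i^\tau$ and that the $\ord\gamma_{ir}$ have average $b_i^\tau$. By \eqref{E:sq} and \eqref{E:q0},
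\begin{equation}\label{E:lower}
s_X=s_A+\sum_iu_i\sum_j(\ord\alpha_{ij})^2.
\end{equation}

\smallskip\noindent
\textbf{Step 3.} \emph{Newton slopes, computed $p$-adically.}
Frobenius has the same characteristic polynomial on the $\ell$-adic and the crystalline cohomology of a smooth projective variety over a finite field \cite{KM}. By the crystalline comparison theorem \cite{FalCr}, $s_X$ and $s_A$ are thus the sums of the squares of the slopes of $H_p$ and $H^1(A,\rat_p)$ at $v$.

Choose a finite extension $F/k_v$ over which \eqref{E:dec} holds, $d_p$ is unramified, and the $\chi_i(z_p)$ are crystalline. Let $a_i$ be the slope of $\chi_i(z_p)$, and let $b_i$ be the average slope of $U_i$. Since $N_i(d_p)$ has slopes zero, \eqref{E:sq} gives $s_X=s_A+q(a,b)$.

By (P2), $a$ is the average of the $a^\tau$ over all $\tau:F\to\qbar_p$. The character $\det U_i$ is already defined on $\gal(k_v)=\gal(\rat_p)$, so its $\tau$-weight does not depend on $\tau$, and (P2) gives $b^\tau=b$ for all $\tau$. By convexity and \eqref{E:q0}, $q(a,b)\le0$. Therefore
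\begin{equation}\label{E:upper}
s_X\le s_A.
\end{equation}

\smallskip\noindent
\textbf{Step 4.} \emph{The image of $d_\ell$ is finite.}
By \eqref{E:lower} and \eqref{E:upper}, $\ord\alpha_{ij}=0$. As $\ord$ was arbitrary, $\alpha_{ij}$ has absolute value $1$ at every place, so it is a root of unity. Its degree over $\rat_\ell$ is at most $\dim H$, so its order divides an integer $e$ independent of $v$. The primes $v$ under consideration have density one. By Chebotarev's theorem, all eigenvalues of all $d_\ell(\sigma)$ are $e$-th roots of unity. After enlarging $k$, the image of $d_\ell$ then consists of unipotent elements, and by Kolchin's theorem it is triangular in some basis.

If this image were non-trivial, it would have a quotient isomorphic to $\integ_\ell$. The resulting $\integ_\ell$-extension of $k$ is unramified away from $\ell$, as every $\integ_\ell$-extension is. It is also unramified above $\ell$, since inertia has finite image there by Step 1. This contradicts the finiteness of the class number. So $c_\ell=z_\ell$ on an open subgroup, which proves the first assertion.

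Suppose finally that $C$ preserves the Hodge decomposition. Then $(cm,m)\mapsto c$ is a representation of all of $G$, and defines a motive of type $(0,0)$. By (M4), the Hecke characters $\chi_i(z_\ell)$ have all weights zero, so they have finite order.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
A phantom remains a phantom after extension of the ground field, so we may assume that $K$ is finitely generated. Choose a finitely generated field $k$, with $K\subseteq k\subseteq\cx$, over which $A$ has a model and (M3) holds for $H\oplus H^1(A)$. The extension $k/K$ may be transcendental. We will replace $k$ by finite extensions as needed.

\smallskip\noindent
\textbf{Step 1.} \emph{The map $c_\ell$ comes from a number field.}
Write $k=k_0(T)$, with $k_0$ a number field and $T$ a smooth geometrically connected affine $k_0$-variety over which $X_k$ and $A$ extend to smooth projective families. The inclusion $k\subseteq\cx$ defines a point $t_0\in T(\cx)$. The monodromy of $\pi_1(T(\cx),t_0)$ on $H\oplus H^1(A)$ lies in the image of $\gal(k)$, hence in $G(\rat)$. On a subgroup of finite index, $\gamma\mapsto\rho_X(\gamma)\rho_A(\gamma)^{-1}$ is therefore a homomorphism to $C^\circ(\rat)$. Its image preserves the integral lattice, and so is finite by Lemma \ref{L:C}(c). After passing to a finite \'etale cover of $T$, we have $\rho_X=\rho_A$ on $\pi_1(T(\cx),t_0)$.

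It follows that $c_\ell(\sigma)$ depends only on the image of $\sigma$ in $\gal(k_0)$. It also follows that $\iota$ extends to an isomorphism of local systems on $T(\cx)$, which is an isomorphism of variations by \cite[Cor.~4.1.2]{DH2}. Enlarge $k_0$ so that there is a point $t\in T(k_0)$, and identify the fibers at $t$ and $t_0$ along a path. Then $A_t$ is dual to the intermediate Jacobian of $X_t$, and $c_\ell$ is the map attached to the pair $(X_t,A_t)$. By Proposition \ref{P:def}, $X_t$ has defect group $C$ and satisfies the same hypothesis as $X$. So the conclusions of Proposition \ref{P:nf} hold for $c_\ell$.

\smallskip\noindent
\textbf{Step 2.} \emph{Semisimplicity, and the proof of \textup{(b)}.}
For each $\ell$ we now have, over a finite extension of $k$,
\begin{equation}\label{E:twist}
H_\ell\otimes\qbar_\ell\cong\bigoplus_\chi\theta_\chi\otimes H^1(A_{\overline k},\qbar_\ell)[\chi].
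\end{equation}
Here $[\chi]$ denotes the $\chi$-eigenspace of $Z$, and $\theta_\chi=\chi\circ c_\ell$ is a de Rham character of a number field. The right side is semisimple by Faltings' theorem. Since $\gal(k)$ has open image in $\gal(K)$, the $\gal(K)$-representation $H_\ell$ is semisimple.

In case (b), $c_\ell$ is trivial, so $\iota\otimes\rat_\ell$ is equivariant. Theorem \ref{T:desc} gives a phantom $J/K$, and $J_k$ is isogenous to $A$ by Faltings' theorem. This proves (b).

\smallskip\noindent
\textbf{Step 3.} \emph{The proof of \textup{(a)}.}
Fix $\ell$. Every algebraic Hecke character is attached to an abelian motive of rank one over its field of coefficients \cite[Ch.~I, Thm.~4.1]{Sch}. So, for a large enough number field $E\subseteq\qbar_\ell$ with induced place $\lambda$, each $\theta_\chi$ is the $\lambda$-adic realization of such a motive $R_\chi$ with coefficients in $E$. As $Z$ commutes with $M$, we may also assume that the projectors onto its eigenspaces come from $\End_k(A)\otimes E$. Consider the abelian motive
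\[
P=\bigoplus_\chi R_\chi\otimes_EH^1(A,E)[\chi].
\]
The Frobenius traces on its $\lambda'$-adic realizations lie in $E$ and are independent of $\lambda'$, because this is true of each tensor factor. By \eqref{E:twist} they are the Frobenius traces on $H_\ell$, which are rational.

Now forget the coefficients. The $\ell$-adic realization of $P$ has the same semisimplification as $H_\ell^{\oplus[E:\rat]}$, as a representation of $\pi_1(T)$. Specializing at $t$, we see that the motive $P_t$, formed with $A_t$ in place of $A$, has weight one and has Hodge--Tate weights $0$ and $1$. By (M4) its Hodge types are $(1,0)$ and $(0,1)$. The motive $P$ has the same Hodge numbers as $P_t$, and it is polarizable. Thus $P\cong H^1(B)$ as Hodge structures, for some complex abelian variety $B$.

By (M2) and (M3), this isomorphism is Galois equivariant over a finitely generated extension $L$ of $k$. Hence $H_\ell\otimes\qbar_\ell$ embeds in $H^1(B_{\overline L},\qbar_\ell)$, and Theorem \ref{T:desc} completes the proof.
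\qed

\section{Phantoms via monodromy}\label{S:mon}

We now verify the hypothesis of Theorem \ref{T:main} in the situations of Theorem \ref{T:B} and Corollary \ref{C:C}.

\subsection{Endomorphisms of the local system}\label{S:End}
Let $f$ be a deformation of $X$. The local system $V$ is semisimple, and its endomorphism algebra $\mathcal E$ carries a Hodge structure of weight zero that is the same at all points of $S$ \cite[\S\S4.1, 4.2]{DH2}. The Mumford--Tate group is connected and acts on $\mathcal E$ by algebra automorphisms, so the center of $\mathcal E$ has type $(0,0)$. The center is stable under the positive involution defined by the polarization, so it is a product of totally real and CM fields. Its factors cut out mutually orthogonal subvariations of $V$, the \emph{isotypic components}.

By \cite[Prop.~1.13]{Dfin} there is a decomposition of complex variations
\[
V_\cx=\bigoplus_\tau W_\tau\otimes N_\tau,\qquad\mathcal E_\cx=\prod_\tau\End(N_\tau).
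\]
Here $\tau$ runs over the homomorphisms from the center to $\cx$, the $W_\tau$ are polarized complex variations with irreducible, pairwise non-isomorphic monodromy, and the $N_\tau$ are constant complex Hodge structures. The local systems $W_\tau$ in one isotypic component are Galois conjugate. Call $W_\tau$ \emph{unitary} if it has a single Hodge type; its monodromy then preserves a definite hermitian form. Let $V^a\subseteq V$ be the smallest local subsystem containing $\coniveau^nH^{2n+1}(\calx_s,\rat(n))$ for all $s$.

\begin{lem}\label{L:mon}
\begin{enumerate}
\item If $W_\tau$ is not unitary, then $N_\tau$ has a single Hodge type, so that $\End(N_\tau)$ has type $(0,0)$.
\item If all the $W_\tau$ in an isotypic component are unitary, then that component is isotrivial.
\item $V^a$ is a subvariation, and $\Gamma_f$ acts trivially on $V^a$ and preserves its orthogonal complement.
\end{enumerate}
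\end{lem}

\begin{proof}
(a) Otherwise $W_\tau\otimes N_\tau$ would have at least three Hodge types.

(b) The monodromy is bounded and preserves a lattice, so it is finite. Now apply the theorem of the fixed part on a finite cover.

(c) Let $\mathfrak a\subseteq\mathcal E$ consist of the endomorphisms that kill all the coniveau pieces. It is a Hodge substructure. By semisimplicity, $V^a$ is the kernel of the morphism of variations $V\to\mathfrak a^\vee\otimes V$. The claims about $\Gamma_f$ follow from its definition.
\end{proof}

\subsection{Proof of Theorem \ref{T:B}}
(a) The center of $\mathcal E$ embeds in $\End(J^{2n+1}(X_\cx))\otimes\rat$. So $V$ is isotypic, and there is either one $W_\tau$ or a complex conjugate pair. If one of them were unitary, all would be, contradicting Lemma \ref{L:mon}(b). By Lemma \ref{L:mon}(a), $\mathcal E$ has type $(0,0)$, so $\Gamma_f$ preserves the Hodge decomposition.

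\smallskip
(b) It suffices to show that the skew elements of $\mathcal E$ have type $(0,0)$. This is a theorem of Saito \cite{Sai}, and we include the short argument. Suppose it fails at the factor $\End(N_\tau)$. Then $N_\tau$ has two Hodge types and $W_\tau$ is unitary. By Lemma \ref{L:mon}(b), some $W_{\tau'}$ in the same isotypic component is not unitary, and $\tau'\ne\tau,\overline\tau$. Let $e$ be the degree of the center of this component, $w=\operatorname{rk}W_\tau$ and $r=\dim N_\tau$. Then $e,w,r\ge2$ and $ewr\le14$.

A CM center would have $e\ge4$, which is impossible. So the center is totally real, and the summands indexed by $\tau$ and $\tau'$ are real variations. Hodge symmetry for these two summands shows that $r$ and $w$ are even. Hence $r=w=2$.

The polarization on $W_\tau\otimes N_\tau$ is the product of a form on $W_\tau$ and a form on $N_\tau$, one symmetric and the other alternating. If the first were symmetric, the monodromy of $W_\tau$ would lie in $\mathrm O_2$. It would then be finite, because the connected algebraic monodromy group is semisimple \cite[Cor.~4.2.9]{DH2}, and the component would be isotrivial. So the form on $N_\tau$ is symmetric. The skew endomorphisms of $N_\tau$ then form a real Hodge structure of weight zero and dimension one. This has type $(0,0)$, a contradiction.

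\smallskip
(c) If some $N_\tau$ had two Hodge types, then $W_\tau$ would be unitary, and the tensor product of $W_\tau$ with one of the two pieces would be a non-zero flat subbundle of $V^{1,0}$. Its fiber is killed by all Kodaira--Spencer classes. So every $N_\tau$ has a single type, and $\mathcal E$ has type $(0,0)$.

\smallskip
(d) The variation $V$ is simple and $V^a\ne0$. By Lemma \ref{L:mon}(c), $V^a=V$ and $\Gamma_f$ is trivial.

\smallskip
(e) We show that $C$ preserves the Hodge decomposition, and apply Theorem \ref{T:main}(b). Let $\overline\calx\to\overline S=S\cup\{0\}$ be the degeneration, and let $X_j$ be the components of $\overline\calx_0$. The local monodromy $u$ at $0$ is unipotent. Write $V=V_1\oplus V_2$, where $V_2$ is the sum of the isotypic components on which $u=1$ and $V_1$ is the sum of the others. By Proposition \ref{P:def}, $C$ preserves this decomposition. No $W_\tau$ occurring in $V_1$ is unitary, so $C$ preserves the Hodge decomposition of $V_1$. By Lemma \ref{L:C}(b), it remains to show that the stalks of $V_2$ are abelian submotives.

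By the N\'eron--Ogg--Shafarevich criterion, $V_2$ is the restriction of $R^1a_*\rat$ for an abelian scheme $a:\cala\to\overline S$, of relative dimension $g$ say. Let $Y$ be a smooth projective compactification of $\overline\calx\times_{\overline S}\cala$. For $s\in S$ define $r_s$ as in \eqref{E:res}, and define in the same way
\[
r_0:H^{2n+2g}(Y)(n+g)\longrightarrow\bigoplus_jH^{2n+1}(X_j)(n)\otimes H^{2g-1}(\cala_0)(g).
\]
The target of $r_0$ is an abelian motive by hypothesis.

We claim that $\ker r_0\subseteq\ker r_s$. Let $y\in\ker r_0$, and let $y_0$ be the K\"unneth component in $H^{2n+1}(\overline\calx_0)\otimes H^{2g-1}(\cala_0)$ of its restriction to the special fiber. The kernel of $H^{2n+1}(\overline\calx_0)\to\bigoplus H^{2n+1}(X_j)$ has weights at most $2n$ \cite[Prop.~8.2.5]{DH3}. Since $H^{2n+2g}(Y)$ is pure, strictness gives $y_0=0$. Over a small disc around $0$, the family $\cala$ is topologically trivial and $\overline\calx$ retracts onto $\overline\calx_0$. So $r_s(y)=0$ for $s$ near $0$, and hence for all $s$.

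The image of $r_s$ is therefore an abelian motive. It contains the inclusion $H^1(\cala_s)=V_{2,s}\to V_s$, which is a monodromy invariant Hodge class. By (M2) this inclusion is motivated, as required.
\qed

\subsection{Threefolds}

\begin{proof}[Proof of Corollary \ref{C:C}]
The third cohomology group of a uniruled threefold, or of a rationally connected variety, has geometric coniveau $1$ \cite{BS}. The first case thus follows from Theorem \ref{T:B}(e).

In the second case, let $\varphi:Y\to\mathbb P^N$ be the morphism defined by the linear system, and let $f$ be the family of smooth members $X_h=\varphi^{-1}(h)$. By the decomposition theorem \cite{BBD}, $R\varphi_*\cx[4]=\mathcal P\oplus\mathcal P'$, where $\mathcal P$ is the intersection complex of $\varphi(Y)$ and $\mathcal P'$ is supported on a proper closed subset $\Sigma$ of $\varphi(Y)$. Thus
\[
H^3(X_h,\cx)=H^{-1}(h,\mathcal P)\oplus H^{-1}(h,\mathcal P').
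\]
The second summand restricts to zero on $X_h\smallsetminus\varphi^{-1}(\Sigma)$, so for general $h$ it lies in $V^a$.

The Radon transform is an equivalence between the categories of perverse sheaves modulo constant sheaves on $\mathbb P^N$ and on its dual \cite[\S5]{Bry}. Since $\mathcal P$ is simple, the local system formed by the first summands over a dense open set has at most one non-constant irreducible constituent, counted with multiplicity. The universal member of the linear system is a projective bundle over $Y$, so by \cite[Thm.~4.1.1]{DH2} the monodromy invariants of $V$ come from $H^3(Y)$. They too lie in $V^a$.

Consequently the orthogonal complement of $V^a$ is zero or absolutely irreducible, and $\Gamma_f$ acts on it by signs. By Lemma \ref{L:mon}(c), $\Gamma_f$ preserves the Hodge decomposition, and Theorem \ref{T:A} applies.
\end{proof}

\begin{exa}\label{E:46}
A general hypersurface of degree $46$ in $\mathbb P(4,5,6,7,23)$ has terminal singularities and canonical sheaf $\mathcal O(1)$ \cite[\S15]{IF}. Its smooth models are therefore of general type and have $h^{3,0}=0$. Call the coordinates $a,b,c,d,w$. The ratios of the degree $46$ monomials
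\[
w^2,\quad wa^4d,\quad wac^2d,\quad wb^2cd,\quad wabd^2
\]
generate the group of Laurent monomials of degree zero, so the linear system defines a birational map. Resolve, over $\rat$, the singularities of the ambient space and the base locus of the system. By Corollary \ref{C:C}, every smooth member of the resulting free linear system has a phantom over any field over which it is defined.
\end{exa}

\section{Complements}\label{S:comp}

\subsection{Distinguished models}
In \cite[Thm.~B]{ACV1} and \cite{ACV2}, the image of the Abel--Jacobi map itself descends to $K$, and not only its isogeny class. In the absence of extra endomorphisms the intermediate Jacobian descends in our setting as well.

\begin{pro}
Suppose that $\End(J^{2n+1}(X_\cx))=\integ$ and that $X$ has a deformation with non-constant period map in degree $2n+1$. Then $J^{2n+1}(X_\cx)$ has a model over $K$ for which the tautological isomorphism $\iota\otimes\rat_\ell$ is $\gal(K)$-equivariant for all $\ell$.
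\end{pro}

\begin{proof}
We may assume that $K$ is finitely generated. By the proof of Theorem \ref{T:B}(a), Theorem \ref{T:main}(b) applies. Let $J/K$ be a phantom and $\varphi:J_\cx\to A$ an isogeny. For each $\ell$, the map $\iota\circ(\varphi^*)^{-1}:H^1(J_{\overline K},\rat_\ell)\to H_\ell$ is equivariant over a finitely generated extension of $K$. By Faltings' theorem it is a scalar multiple of a $\gal(K)$-equivariant isomorphism, so it is itself $\gal(K)$-equivariant. The lattice $\varphi^*H^1(A,\integ_\ell)$ corresponds to $H^{2n+1}(X_{\overline K},\integ_\ell(n))$ modulo torsion, and hence is Galois stable. Thus $\ker\varphi$ is defined over $K$, and the dual of $J/\ker\varphi$ is the required model.
\end{proof}

\subsection{The remaining cases}\label{S:open}
The Hodge conjecture for $X_\cx\times A$ implies that $C$ is trivial, so the hypothesis of Theorem \ref{T:main} is expected to hold for every $X$. We cannot prove this. By Theorem \ref{T:A} and Lemma \ref{L:mon}, if $X$ has no phantom, then in \emph{every} deformation of $X$ the complement of $V^a$ contains a unitary $W_\tau$ whose multiplicity space has two Hodge types. Either this complement has an isotrivial factor, or it has a non-rigid isotypic component of the kind studied in \cite{FalAr,Sai}, of relative dimension at least $8$. The basic open case is that of a variety over a number field whose Hodge structure is constant under all deformations, and for which neither cycles, correspondences nor degenerations give information.

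\end{document}
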